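\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[textwidth=15cm,textheight=23cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}_p}

\begin{document}
\title[Towers of bubbles for the critical $p$-Laplace equation]
{Towers of bubbles for the critical $p$-Laplace equation in domains with a small hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<N$ and every $k\le c\log(1/\e)$ we show that the problem
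$$-\Delta_pu=|u|^{p^*-2}u,\qquad u\in W^{1,p}_0(\Omega\setminus\e K),$$
has a solution with exactly $k$ nodal domains, shaped as a tower of $k$ bubbles with
alternating signs. The bounded domain $\Omega\ni0$ and the compact set $K$ of positive
$p$-capacity are arbitrary. This answers a question of Pistoia and Vaira.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

The purpose of this paper is to construct \emph{towers of bubbles} for the critical problem
\begin{equation}\label{pb}
-\Delta_pu=|u|^{p^*-2}u\ \hbox{ in }\ \Omega_\e:=\Omega\setminus\e K,\qquad u\in W^{1,p}_0(\Omega_\e).
\end{equation}
Here $1<p<N$, $p^*=\frac{Np}{N-p}$, $\Omega\subset\R^N$ is a bounded domain containing the origin,
and $K$ is a compact set of positive $p$-capacity. No symmetry or smoothness is assumed. We write
$$q=p^*,\qquad p'=\frac p{p-1},\qquad a=\frac{N-p}p,\qquad b=\frac{N-p}{p-1},\qquad \omega=|\partial B_1|.$$

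The bubbles are the solutions in $\R^N$ found by Aubin \cite{A} and Talenti \cite{T},
$$U_{\delta,\xi}(x)=\delta^{-a}U\Big(\frac{x-\xi}\delta\Big),\qquad
U(x)=\frac{\alpha}{(1+|x|^{p'})^{a}},\qquad \alpha=(Nb^{p-1})^{a/p},$$
and $U_\delta$ stands for $U_{\delta,0}$. Pistoia and Vaira \cite{PV} proved that they are
non-degenerate. As an intended application, they asked whether a domain with a small hole carries
solutions which are superpositions of arbitrarily many bubbles with alternating signs, as it does for $p=2$.

Two lengths enter the answer. Let $G$ be the $p$-harmonic function in $\Omega\setminus\{0\}$ which
vanishes on $\partial\Omega$ in the Sobolev sense and differs from $|x|^{-b}$ by a bounded function
near $0$. This difference has a limit at $0$ (see \cite{KV}). The $p$-harmonic radius $r_\Omega$ and
the capacity radius $r_K$ are defined by
$$\lim_{x\to0}\big(G(x)-|x|^{-b}\big)=-r_\Omega^{-b},\qquad
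\capa(K)=\capa(\overline B_{r_K})=\omega b^{p-1}r_K^{N-p},$$
where $\capa(K)$ is the infimum of $\int_{\R^N}|\nabla v|^p$ over $v\in C_c^\infty(\R^N)$ with $v\ge1$ on $K$.
For an integer $k\ge1$ we put
$$\tau:=\Big(\frac{\e\,r_K}{r_\Omega}\Big)^{1/k}.$$

\begin{theorem}\label{main1}
There is $\tau_0=\tau_0(N,p,\Omega,K)>0$ such that, whenever $\tau\le\tau_0$, problem \eqref{pb} has a
solution $u$ with exactly $k$ nodal domains. Moreover, there are $\delta_1>\dots>\delta_k>0$ such that,
as $\tau\to0$ and uniformly with respect to $k$ and $j$,
\begin{equation}\label{shape}
\sup_{\Omega_\e}|x|^a\Big|u-\sum_{j=1}^k(-1)^{j-1}U_{\delta_j}\Big|\to0,\qquad
\frac1k\int_{\Omega_\e}|\nabla u|^p\to\int_{\R^N}|\nabla U|^p,
\end{equation}
\begin{equation}\label{rates}
\frac{\delta_1}{r_\Omega}=\tau^{1-\frac1p}(1+o(1)),\qquad
\frac{\delta_{j+1}}{\delta_j}=\tau(1+o(1)),\qquad
\frac{\e r_K}{\delta_k}=\tau^{\frac1p}(1+o(1)).
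\end{equation}
In particular, \eqref{pb} has at least $c\log(1/\e)$ pairs of sign-changing solutions for small $\e$, with $c>0$.
\end{theorem}

For fixed $k$ we get $\delta_j=r_\Omega(\e r_K/r_\Omega)^{\frac{pj-1}{pk}}(1+o(1))$. The range of
heights is optimal, since there is room for only $o(\log(1/\e))$ scales between $\e$ and $1$ if
consecutive ratios tend to zero. We also prove that every tower around the hole has this form.

\begin{theorem}\label{main2}
Fix $k$ and signs $s_j=\pm1$. Let $u$ solve \eqref{pb} along a sequence $\e\to0$, and suppose that
$$\Big\|u-\sum_{j=1}^ks_jU_{\delta_j,\xi_j}\Big\|_{L^{p^*}(\R^N)}\to0,\qquad
\delta_1,\ \frac{\delta_{j+1}}{\delta_j},\ \frac\e{\delta_k}\to0,\qquad \xi_j=O(\delta_j).$$
Then the signs alternate, $\xi_j=o(\delta_j)$, \eqref{rates} holds, and eventually $u$ has exactly $k$ nodal domains.
\end{theorem}

A Lyapunov--Schmidt reduction is hard to set up for $p\ne2$, because the linearized operator
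degenerates on the critical set of the unknown solution. Instead, we deform $\Omega_\e$ to an annulus
and use the Leray--Schauder degree. The necessary a priori estimates come from two integrals over
$\partial B_r$ which do not depend on $r$. The first, associated with dilations, determines the scales.
The second, associated with translations, combines with the non-degeneracy of the bubble to centre
each layer on the hole. Both arguments involve one layer at a time, so they are uniform in $k$.
On the annulus, the parity of the degree is computed from an ordinary differential equation.
Section \ref{sec2} introduces the class of towers and describes the regions between the layers.
The theorems are proved in Section \ref{sec3}.

\medskip
When $p=2$, a positive solution in a domain with a small hole was found by Coron \cite{C}, and in
domains with nontrivial homology by Bahri and Coron \cite{BC}. Towers of fixed height $k$ were
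constructed by Musso and Pistoia \cite{MuP} and, without symmetry, by Ge, Musso and Pistoia \cite{GMP}.
These are the results closest to ours; see \cite{DM} for other solutions of high energy.
The logarithmic range of heights appears to be new even for $p=2$.

When $p\ne2$, positive solutions do not exist in starshaped domains \cite{GV}. Mercuri, Sciunzi and
Squassina \cite{MSS} obtained a positive solution in the presence of a small hole, and Mercuri and
Pacella \cite{MP} obtained a sign-changing one under symmetry assumptions. Variational methods face the
difficulty that sign-changing solutions in a half-space have not been excluded for $N\ge3$, see \cite{M}.
We are not aware of an earlier construction of towers for \eqref{pb} with $p\neq2$.
Whether the towers are unique is a question that we do not address.

Some of our tools have well-known precedents. The Pohozaev integral as an invariant of a neck appears in
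\cite{KMPS} and, for positive solutions of the $p$-Laplace equation, in \cite{QZ}. The compactness
argument in Lemma \ref{rigid} is in the spirit of the stability theory of \cite{FN,FZ,LZ}. The passage
from degree to shooting in Lemma \ref{index} follows the relatedness principle of \cite{KZ}.

\section{A suitable class of towers}\label{sec2}

Since $\tau$ is invariant under rescalings of $\Omega$ and of $K$ (with the corresponding change of $\e$), we may assume
$$\overline B_2\subset\Omega\subset B_R,\qquad K\subset B_{1/2},\qquad \e<1.$$
Note that $\tau\to0$ if and only if $\e^{1/k}\to0$. We set
$$D=\{\e/2<|x|<2\}\subset\Omega_\e,\qquad S=\{\e\le|x|\le1\},$$
$$A(z)=|z|^{p-2}z\ \ (z\in\R^N),\qquad \varphi(s)=|s|^{p-2}s,\qquad f(s)=|s|^{q-2}s.$$
Functions are extended by zero, $\bar u$ is the spherical mean of $u$, and $\nu=x/|x|$. Constants
never depend on $\e$, on $k$, or on the parameters $\lambda,t$ below.

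We use the comparison and strong maximum principles and the basic facts on capacity in \cite{HKM}, and
the following estimate \cite{DB,To}: if $\|v\|_{L^p(B_2)}+\|\Delta_pv\|_{L^\infty(B_2)}$ is bounded, then so
is $\|v\|_{C^{1,\beta}(B_1)}$, for some $\beta=\beta(N,p)>0$.

Let $X$ be the space of $u\in L^p(B_R)$ which are continuous on $S$, with norm $\|u\|_{L^p}+\max_S|u|$.
Let $\theta>0$ be a small constant, fixed in Lemma \ref{upper}. For $x\in S$ put $\tilde f(x,s)=f(s)$.
For $x\notin S$ let $\tilde f(x,s)$ be $f(s)$ with $s$ truncated at $\pm\theta(|x|+\e)^{-a}$. Given $t\in[0,1]$, put
$$g=(1-t)\tilde f(x,u)+t\tilde f(x,\bar u).$$
For $\lambda\in[0,\infty)$ let $T_{\lambda,t}u$ be the minimizer in $W^{1,p}_0(\Omega_\e)$ of
$$v\mapsto\frac1p\int|\nabla v|^p+\frac\lambda p\int_{\R^N\setminus D}|v|^p-\int gv.$$
For $\lambda=\infty$ we minimize in $W_0^{1,p}(D)$ and omit the middle term.

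If $u$ stays in a set on which $\max_S|u|$ is bounded, then $g$ is bounded, and $T_{\lambda,t}u$ is bounded in
$W^{1,p}_0(B_R)$ and in $C^{1,\beta}(S)$. By lower semicontinuity and uniqueness of the minimizer,
$(\lambda,t,u)\mapsto T_{\lambda,t}u$ is therefore a compact continuous map from
$[0,\infty]\times[0,1]\times X$ to $X$. In what follows, a \emph{solution} is a fixed point of some
$T_{\lambda,t}$. It satisfies $-\Delta_pu=g$ in $D$.

\begin{definition}
Fix $M\ge1$ ($M=1$ suffices for Theorem \ref{main1}) and let $0<\eta\le\frac12$. We call $u\in X$ an
\emph{$\eta$-tower} of height $k$ if there are $s_j=\pm1$, $\delta_j>0$ and $|\xi_j|\le M\delta_j$ such that
\begin{equation}\label{tower}
\max\Big\{\delta_1,\frac{\delta_2}{\delta_1},\dots,\frac{\delta_k}{\delta_{k-1}},\frac\e{\delta_k}\Big\}\le\eta,
\qquad\max_S|x|^a\Big|u-\sum_{j=1}^ks_jU_{\delta_j,\xi_j}\Big|\le\eta.
\end{equation}
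The tower is \emph{standard} if $\xi_j=0$ and $s_j=(-1)^{j-1}$ for all $j$. A sequence of
\emph{$o(1)$-towers} is a sequence of $\eta_n$-towers with $\eta_n\to0$. Along such a sequence
$\e,k,\lambda,t$ and any chosen index $j$ may depend on $n$, which we often omit.
\end{definition}

Put $\cU=\sum_jU_{\delta_j}$, $\delta_0=\infty$, $\delta_{k+1}=0$. Since $U_{\delta_j,\xi_j}\asymp U_{\delta_j}$,
summing geometric series gives
$$\cU\asymp H_j:=\delta_j^{-a}+\delta_{j+1}^{b-a}|x|^{-b}\qquad\hbox{for }\delta_{j+1}\le|x|\le\delta_j,\quad0\le j\le k.$$
Given $\Lambda>1$ with $\eta<\Lambda^{-2}$, the \emph{cores} are the shells
$\{\delta_j/\Lambda\le|x|\le\Lambda\delta_j\}\subset S$. The \emph{necks} are
$$\Sigma_0=\{\Lambda\delta_1<|x|<R\},\qquad
\Sigma_j=\{\Lambda\delta_{j+1}<|x|<\delta_j/\Lambda\}\ \ (0<j<k),\qquad\Sigma_k=B_{\delta_k/\Lambda}.$$
Set $\gamma=\frac{q-1}{p-1}>1$ and $\mu=\min\{p',\frac{p'}{p-1}\}$.

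\begin{lemma}\label{barrier}
Let $u$ be a solution with $|g|\le(BH_j+\sigma|x|^{-a})^{q-1}$ in $\Sigma_j$. Let $\Sigma\subset\Sigma_j$ be a
shell or a ball centred at $0$, and let $\ell=c_1+c_2|x|^{-b}$, with $c_2=0$ if $\Sigma$ is a ball.
Assume that $\Sigma\subset D$ or that $\ell\ge0$ in $\Sigma$. If $v\in\{u,-u\}$ and $v\le\ell$ on
$\partial\Sigma$, then for every $\kappa\in(0,1]$
$$v\le\ell+\kappa|c_2||x|^{-b}+C_\kappa\big(B^\gamma\Lambda^{-\mu}H_j+\sigma^\gamma|x|^{-a}\big)\quad\hbox{in }\Sigma.$$
\end{lemma}

\begin{proof}
Let $\rho'<\rho''$ be the radii of $\Sigma$, let $h=\min\{\|g\|_\infty,(BH_j+\sigma r^{-a})^{q-1}\}$, and set
$$\Gamma(r)=\int_{\rho'}^rh(s)s^{N-1}ds,\qquad
\psi(r)=\ell(\rho'')+\int_r^{\rho''}s^{-b-1}\varphi^{-1}\big(\varphi(bc_2)+\Gamma(s)\big)\,ds.$$
Then $-\Delta_p\psi=h\ge|g|$ and $\psi\ge\ell$. The function $(v-\psi)^+1_\Sigma$ is an admissible test
function, and the term containing $\lambda$ is either absent or has the good sign. Hence $v\le\psi$.
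Since $a(q-1)=N-a$ and $b(q-1)=N+p'$,
$$\Gamma(r)\le CB^{q-1}\big(\delta_j^{a-N}r^N+\Lambda^{-p'}\delta_{j+1}^a\big)+C\sigma^{q-1}r^a.$$
We insert this bound in
$\varphi^{-1}(c+\Gamma)-\varphi^{-1}(c)\le\kappa|c|^{\frac1{p-1}}+C_\kappa\Gamma^{\frac1{p-1}}$ and
integrate. The three terms give multiples of $\Lambda^{-p'}\delta_j^{-a}$,
$\Lambda^{-p'/(p-1)}\delta_{j+1}^{b-a}r^{-b}$ and $r^{-a}$, respectively.
\end{proof}

\begin{lemma}\label{upper}
If $\theta$ is small enough, every solution which is a $\theta$-tower satisfies
$$|u|\le C\cU\ \hbox{ in }\R^N,\qquad |x||\nabla u|\le C\cU\ \hbox{ in }S.$$
\end{lemma}

\begin{proof}
If $\theta$ is small in terms of $\Lambda$, then \eqref{tower} gives $|u|\le C\cU$ on the cores, with $C$
independent of $\Lambda$. Taking the truncation into account, we find $B_0$ independent of $\Lambda$ such that
$$|u|\le B_0H_j\ \hbox{ on }\partial\Sigma_j,\qquad|g|^{\frac1{q-1}}\le B_0H_j+\theta|x|^{-a}\ \hbox{ in }\Sigma_j.$$
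Let $B=3B_0$, and let $\sigma\in[0,\theta]$ be the least number with
$|g|^{1/(q-1)}\le BH_j+\sigma|x|^{-a}$ in $\Sigma_j$. We apply Lemma \ref{barrier} with $\ell=B_0H_j$ and
$\kappa=1$. Choosing first $\Lambda$ large and then $\theta$ small, we get
$|u|\le BH_j+\frac\sigma2|x|^{-a}$ in $\Sigma_j$. A radial bound for $|u|$ is also a bound for
$|g|^{1/(q-1)}$, so $\sigma=0$. This proves the first inequality.

For $r\in[\e,1]$ the function $u(r\,\cdot)/\cU(r)$ is bounded in $\{\frac34<|x|<\frac32\}$, and its
$p$-Laplacian is bounded by $C(r^a\cU(r))^{q-p}\le C$. The $C^{1,\beta}$ estimate gives the second inequality.
\end{proof}

We now introduce the two conserved integrals. In $S$, a solution is a $C^1$ local minimizer of
$v\mapsto\int(\frac1p|\nabla v|^p-gv)$, with $g$ continuous. Inner variations give
$$\dv\big(A(\nabla u)\otimes\nabla u-\tfrac1p|\nabla u|^pI\big)=-g\nabla u.$$
We contract with $x$ and add $a\dv(uA(\nabla u))=a|\nabla u|^p-agu$. Since $aq=N$, it follows that
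$$P=\int_{\partial B_r}\Big[(au+x\cdot\nabla u)A(\nabla u)\cdot\nu-\frac rp|\nabla u|^p
+\frac rq\big((1-t)|u|^q+t|\bar u|^q\big)\Big]$$
does not depend on $r\in[\e,1]$. We denote by $P_0$ the same integral without the last term. If $t=0$, then
$$F(u)=\int_{\partial B_r}\mathbb T(u)\nu,\qquad
\mathbb T(u)=A(\nabla u)\otimes\nabla u-\Big(\frac1p|\nabla u|^p-\frac1q|u|^q\Big)I,$$
is also independent of $r$. To each neck we associate a radius $r_j$ and a strength $e_j$:
$$r_0=1,\ \ e_0=\delta_1^b;\qquad
r_j=\delta_j^{1/p'}\delta_{j+1}^{1/p},\ \ e_j=\Big(\frac{\delta_{j+1}}{\delta_j}\Big)^a\ \ (0<j<k);\qquad
r_k=\e,\ \ e_k=\Big(\frac\e{\delta_k}\Big)^{N-p}.$$
Then $(r_j^a\cU(r_j))^p\asymp e_j$, and Lemma \ref{upper} yields
\begin{equation}\label{PF}
|P|\le Ce_j\quad(0\le j\le k),\qquad|F(u)|\le Ce_0.
\end{equation}

\begin{proposition}\label{neck}
Consider a sequence of solutions which are $o(1)$-towers. Up to a subsequence, the following holds.
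\begin{itemize}
\item[(i)] $\lim P/e_0\ge a\omega b^{p-1}\alpha^pR^{-b}$. If $\lambda=0$, the limit equals $a\omega b^{p-1}\alpha^pr_\Omega^{-b}$.
\item[(ii)] Let $1\le j\le k$ and $\xi_j/\delta_j\to y$. Then $w_n=s_j\delta_j^au(r_j\,\cdot)$ converges in
$C^1_{\rm loc}(\{|x|>1\})$ to a $p$-harmonic function $w$ with
\begin{equation}\label{decay}
|w-U(y)|+|x||\nabla w|\le C|x|^{-b}\quad\hbox{for }|x|\ge2.
\end{equation}
Moreover $P/e_j\to aU(y)Q$, where $Q=\int_{\partial B_2}A(\nabla w)\cdot\nu$.
\item[(iii)] If $j<k$, then $Q=-s_js_{j+1}\omega(\alpha b)^{p-1}$. If $j=k$, then
$Q\ge U(y)^{p-1}\capa(K)$, with equality if $\lambda=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{upper} we may use Lemma \ref{barrier} with $\sigma=0$ and a fixed $B$. We always choose
$\kappa$ small, then $\Lambda$ large, then $n$ large, so that the last term in that lemma is at most
$\kappa H_j$. The rescaled functions below are locally bounded and their $p$-Laplacians tend to zero
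locally uniformly. Hence they converge in $C^1_{\rm loc}$ to $p$-harmonic functions $w$, and by scaling
$P/e_j\to P_0(w)$, where $P_0(w)$ can be computed on any sphere. If \eqref{decay} holds, letting the radius
tend to infinity gives $P_0(w)=aU(y)Q$. We distinguish three cases.

\smallskip\noindent$\bullet$ \emph{The case $0<j<k$.}
Let $\ell=s_jU(y)\delta_j^{-a}+s_{j+1}\alpha\delta_{j+1}^{b-a}|x|^{-b}$. By \eqref{tower},
$|u-\ell|\le\kappa H_j$ on $\partial\Sigma_j$. Comparing $\pm u$ with $\pm\ell+\kappa H_j$ we get
\begin{equation}\label{inneck}
|u-\ell|\le C\kappa H_j\quad\hbox{in }\Sigma_j.
\end{equation}
Thus $w=U(y)+s_js_{j+1}\alpha|x|^{-b}$, and the convergence holds in $C^1_{\rm loc}(\R^N\setminus\{0\})$.

\smallskip\noindent$\bullet$ \emph{The case $j=k$.}
In $\{\e<|x|<\delta_k/\Lambda\}$ we compare $\pm s_ku$ with
$\delta_k^{-a}(\pm U(y)+\kappa+C(\e/|x|)^b)$. This gives $|w-U(y)|\le C|x|^{-b}$, and \eqref{decay}
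follows from the gradient estimate. Testing the equation with $u$ in $B_{\rho\e}$, $\rho>1$, we find
$$\int_{B_\rho}|\nabla w_n|^p\le\int_{\partial B_\rho}w_nA(\nabla w_n)\cdot\nu+o(1).$$
So $w_n\rightharpoonup w$ in $W^{1,p}_{\rm loc}(\R^N)$, $w=0$ quasi-everywhere on $K$, and
$\int_{\R^N}|\nabla w|^p\le U(y)Q$. As $1-w/U(y)$ is admissible for the capacity of $K$, the inequality
in (iii) follows. If $\lambda=0$, then $w$ is $p$-harmonic in $\R^N\setminus K$. In that case $1-w/U(y)$ is
the capacitary potential of $K$, and testing with $w$ gives equality.

\smallskip\noindent$\bullet$ \emph{The case $j=0$.}
Let $w_n=s_1\delta_1^{a-b}u$. We compare $w_n$ with $(\alpha+\kappa)(|x|^{-b}-R^{-b})$ in $\Sigma_0$, and
$-w_n$ with $C-(\alpha-\kappa)|x|^{-b}$ in $\Sigma_0\cap B_1$. The limit $w$ is $p$-harmonic in
$B_1\setminus\{0\}$, and $h=w-\alpha|x|^{-b}$ satisfies
$$-C\le h\le-\alpha R^{-b}.$$
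As $\rho\to0$, the functions $w_\rho=\rho^bw(\rho\,\cdot)=\alpha|x|^{-b}+\rho^bh(\rho\,\cdot)$ are locally
bounded in $C^{1,\beta}$ and converge to $\alpha|x|^{-b}$, which has no critical points. So, near
$\partial B_1$, $h(\rho\,\cdot)$ solves a uniformly elliptic linear equation in divergence form with uniformly
H\"older coefficients, and it is bounded in $C^1$. Now $P_0(w)=\rho^{-b}P_0(w_\rho)$ and
$P_0(\alpha|x|^{-b})=0$. Expanding on $\partial B_1$ we obtain, for some constant $c$,
$$P_0(w)=-a\omega(\alpha b)^{p-1}\bar h(\rho)+c\rho\bar h'(\rho)+O(\rho^b).$$
Since $\bar h$ is bounded, $\rho\bar h'(\rho)\to0$ along some sequence $\rho\to0$. This gives the inequality in (i).

If $\lambda=0$, then $w_n$ is bounded in $W^{1,p}(\R^N\setminus B_{1/2})$ by Caccioppoli's inequality. The limit is
$p$-harmonic in $\Omega\setminus\{0\}$ and vanishes on $\partial\Omega$. Comparison with $(1\pm\kappa)\alpha G$
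gives $w=\alpha G$, so that $h\to-\alpha r_\Omega^{-b}$ at the origin.
\end{proof}

\begin{lemma}\label{balance}
\begin{itemize}
\item[(i)] There is $\eta_1\in(0,\theta]$ such that every solution which is an $\eta_1$-tower has alternating
signs and satisfies $C^{-1}P\le e_j\le CP$ and $e_j\le C\e^{a/k}$ for $0\le j\le k$.
\item[(ii)] Along a sequence of solutions which are $o(1)$-towers, $|u|=o((|x|+\e)^{-a})$ uniformly outside $S$,
so the truncation is eventually inactive. If $t=0$ and $\lambda\in\{0,\infty\}$, then eventually $u$ has
exactly $k$ nodal domains.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along any sequence of $o(1)$-towers, $P>0$ by Proposition \ref{neck}(i). Parts (ii) and (iii) of the
proposition then force $Q>0$ and $s_js_{j+1}=-1$, and they bound $P/e_j$ from below. Together with
\eqref{PF}, this proves the first assertions by contradiction. Finally, $\frac1b+\frac1{N-p}=\frac1a$ gives
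$$\e=e_0^{1/b}(e_1\cdots e_{k-1})^{1/a}e_k^{1/(N-p)}\ge(P/C)^{k/a}.$$

(ii) The first assertion follows from Lemma \ref{upper}. On the $j$-th core $s_ju>0$. For $0<j<k$,
\eqref{inneck} confines the zeros in $\Sigma_j$ to a shell $|x|\asymp r_j$. There the rescaled solution is
$C^1$ close to $U(y)-\alpha|x|^{-b}$, so the zeros form one radial graph over the sphere.

It remains to consider $\Sigma_0$ and $\Sigma_k$. By Lemma \ref{upper}, the $L^q$ norm of $u$ on these
sets is small if $\Lambda$ is large. Let $v$ be the restriction of $|u|$ to a nodal domain which meets no core
and lies in one of them. Then $\int|\nabla v|^p=\int v^q$, and Sobolev's inequality gives $v=0$, a
contradiction. So the only nodal domains are the $k$ which contain the cores.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec3}

\subsection{Consequences of the non-degeneracy}
Let $Z_0=aU+x\cdot\nabla U$ and $Z_i=\partial_iU$. For $t=0$ the next lemma is the theorem of \cite{PV}, with
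the equation imposed only away from the origin. We give the proof, which uses the same wave decomposition.

\begin{lemma}\label{linear}
Let $t\in[0,1]$ and let $\psi\in H^1_{\rm loc}(\R^N\setminus\{0\})$ solve
$$-\dv\big(DA(\nabla U)\nabla\psi\big)=f'(U)\big((1-t)\psi+t\bar\psi\big)\quad\hbox{in }\R^N\setminus\{0\}.$$
If $\int|\nabla U|^{p-2}|\nabla\psi|^2+\int_{|x|>1}|\nabla U|^{p-2}|x|^{-2}\psi^2<\infty$, then
$\psi\in\operatorname{span}\{Z_0,\dots,Z_N\}$.
\end{lemma}

\begin{proof}
Put $\varrho=r^{N-1}|U'|^{p-2}$ and $\mu_m=m(m+N-2)$. The coefficient $\psi_m(r)$ of a spherical harmonic of
degree $m$ solves
$$-(p-1)(\varrho\psi_m')'+\mu_m\varrho r^{-2}\psi_m=(1-t_m)r^{N-1}f'(U)\psi_m,$$
where $t_0=0$ and $t_m=t$ for $m\ge1$.

\smallskip\noindent$\bullet$ \emph{The case $m=0$.} The Wronskian $\varrho(\psi_0'Z_0-\psi_0Z_0')$ is constant. By the
Cauchy--Schwarz inequality it is integrable against $dr/r$ on $(1,\infty)$, so it vanishes.

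\smallskip\noindent$\bullet$ \emph{The case $m\ge1$.} Now $\int_0^\infty\varrho r^{-2}\psi_m^2<\infty$. The function
$Z=-U'>0$ solves the equation with $m=1$, $t=0$. Hence, for $\chi\in C_c^1(0,\infty)$,
$$\int(p-1)\varrho Z^2\Big|\Big(\frac{\chi\psi_m}Z\Big)'\Big|^2
+\Big((\mu_m-\mu_1)\frac\varrho{r^2}+t\,r^{N-1}f'(U)\Big)\chi^2\psi_m^2=(p-1)\int\varrho|\chi'|^2\psi_m^2.$$
Letting $\chi\to1$ with $|\chi'|\le C/r$, we see that $\psi_m=0$ if $m\ge2$, and that $\psi_1$ is a multiple of $Z$.
\end{proof}

\begin{lemma}\label{rigid}
Let $v_n\in C^1(\mathcal D_n)$ satisfy
\begin{equation}\label{lim}
-\Delta_pv_n=(1-t_n)f(v_n)+t_nf(\bar v_n),\qquad|v_n|+|x||\nabla v_n|\le CU\qquad\hbox{in }\mathcal D_n,
\end{equation}
and let $v_n\to V=U_{1,y}$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$.
\begin{itemize}
\item[(a)] Suppose $\mathcal D_n=\R^N\setminus\{0\}$, $y=0$, and either $t_n=0$ or $v_n$ is even.
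Then $v_n$ is a bubble for large $n$.
\item[(b)] Suppose $\mathcal D_n=\{\rho_n\le|x|\le R_n\}$ with $\rho_n\to0$, $R_n\to\infty$, and $y\neq0$, $t_n=0$.
Then there are bubbles $V_n$, with parameters tending to $(1,y)$, such that
$$\int_{\mathcal D_n}U^{q-2}(v_n-V_n)^2=o\big(\rho_n^{N-p}+R_n^{-b}\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $V_n=U_{d_n,y_n}$ minimize the distance to $v_n$ in $L^2(B_2\setminus B_1)$ among the bubbles with parameters
near $(1,y)$. In the even case we impose $y_n=0$, so that $V_n$ always solves the equation in \eqref{lim}.
Bubbles are analytic away from their centres, so $(d_n,y_n)\to(1,y)$. Moreover $\phi_n=v_n-V_n$ is orthogonal in
$L^2(B_2\setminus B_1)$ to the derivatives of $V_n$ with respect to all $N+1$ parameters (by parity, in the
even case). Put
$$\mathcal N_n^2=\int_{\mathcal D_n}U^{q-2}\phi_n^2,\qquad m_n=(|\nabla v_n|+|\nabla V_n|)^{p-2}.$$
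Let $E_n=0$ in case (a), and $E_n=\rho_n^{N-p}+R_n^{-b}$ in case (b). If the lemma fails, then
$\mathcal N_n>0$ and $E_n\le C\mathcal N_n^2$ along a subsequence. Let $\psi_n=\phi_n/\mathcal N_n$.

We test the difference of the equations with $\phi_n$, and use
$$(A(\nabla v_n)-A(\nabla V_n))\cdot\nabla\phi_n\ge c\,m_n|\nabla\phi_n|^2,\qquad
|f(v_n)-f(V_n)|\le CU^{q-2}|\phi_n|,$$
together with the analogous bound for $\bar v_n$. By \eqref{lim}, the boundary term on $\partial B_r$ is
$O(r^{N-p})$ for small $r$ and $O(r^{-b})$ for large $r$. Therefore
\begin{equation}\label{energy}
\int_{\mathcal D_n}m_n|\nabla\psi_n|^2\le C.
\end{equation}
We claim that the probability densities $U^{q-2}\psi_n^2$ lose no mass at infinity, at $0$ or at $y$.

For $|x|\ge R_0:=2|y|+2$ we have $m_n\asymp|x|^{b+2-N}$. Hardy's inequality along rays gives
$$\int_{\mathcal D_n\setminus B_{R_0}}|x|^{b-N}\phi_n^2
\le C\int_{\mathcal D_n\setminus B_{R_0}}|x|^{b+2-N}|\nabla\phi_n|^2+CE_n\le C\mathcal N_n^2.$$
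Since $U^{q-2}\asymp|x|^{b-N-p'}$ there, no mass escapes to infinity.

On bounded sets, $m_n\ge c|x|^{2-p}\ge c|x|$ if $p<2$, and $m_n\ge|\nabla V_n|^{p-2}\ge c|x-y_n|$ if $p\ge2$.
So, for $z\in\{0,y\}$, there are $z_n\to z$ with $m_n\ge c|x-z_n|$ in a fixed ball around $z$. In case (b) we can
take $z_n=0$ for $z=0$. If $\chi$ is a cut-off function supported in this ball, Hardy's inequality along the rays
from $z_n$ gives
$$\int_{\mathcal D_n}\frac{(\chi\psi_n)^2}{|x-z_n|}\le\frac4{(N-1)^2}\int_{\mathcal D_n}|x-z_n||\nabla(\chi\psi_n)|^2\le C,$$
because the term on $\partial B_{\rho_n}$, if present, has the good sign. The claim follows.

On compact subsets of $\R^N\setminus\{0,y\}$ the weights $m_n$ converge uniformly to $(2|\nabla V|)^{p-2}$.
By \eqref{energy} and the claim, a subsequence of $\psi_n$ converges weakly in $H^1_{\rm loc}$ there, and strongly
in $L^2(U^{q-2}dx)$, to some $\psi\ne0$. This function solves the equation linearized at $V$ in
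$\R^N\setminus\{0,y\}$, and it has the integrability required in Lemma \ref{linear}. In case (b) the equation is
uniformly elliptic near $0$ and $\psi$ has finite Dirichlet integral there, so the singularity at $0$ is removable.
By Lemma \ref{linear}, $\psi$ is a linear combination of the $Z_i(\cdot-y)$. By orthogonality it vanishes in
$B_2\setminus B_1$, and by analyticity it vanishes identically. This is a contradiction.
\end{proof}

\subsection{The a priori estimate}
We first show that a bubble which is not centred on the hole would make the integral $F$ too large.

\begin{lemma}\label{centre}
Along a sequence of solutions with $t=0$ which are $o(1)$-towers, $\max_j|\xi_j|/\delta_j\to0$.
\end{lemma}

\begin{proof}
Suppose that $\xi_j/\delta_j\to y\ne0$ for some $j=j_n$. Put
$$v_n=s_j\delta_j^au(\delta_j\,\cdot),\qquad\rho_n=r_j/\delta_j,\qquad R_n=r_{j-1}/\delta_j,\qquad E=e_j.$$
Then $\rho_n^{N-p}=E$ and $R_n^{-b}=e_{j-1}\asymp E$, by Lemma \ref{balance}. By the same lemma and \eqref{PF},
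\begin{equation}\label{Fsmall}
|F(v_n)|=\delta_j|F(u)|\le C\delta_je_0=o(E).
\end{equation}
Lemma \ref{upper} allows us to apply Lemma \ref{rigid}(b). With $V=U_{1,y}$, $\rho=|y|/4$ and $\phi=v_n-V_n$, it gives
$$\int_{\rho_n<|x|<3\rho}\phi^2=o(E).$$
Fix $L\ge2$. The sphere $\partial B_{L\rho_n}$ has area $o(E)$. On it, Proposition \ref{neck}(ii) gives
\begin{equation}\label{inner}
|\phi|\le CL^{-b}+o(1),\qquad\int|A(\nabla v_n)|\le CE,\qquad\int A(\nabla v_n)\cdot\nu=(Q+o(1))E,
\end{equation}
with $Q>0$. In $B_{3\rho}$ the functions $V_n$ are uniformly smooth, and $V_n\asymp|\nabla V_n|\asymp1$.
We test the difference of the equations in $\{L\rho_n<|x|<3\rho\}$ with $\chi^2\phi$, where
$\chi\in C_c^\infty(B_{3\rho})$ equals $1$ on $B_{2\rho}$. As $m_n\asymp1$ on the support of $\nabla\chi$, we obtain
\begin{equation}\label{quad}
\int_{L\rho_n<|x|<2\rho}\big(m_n|\nabla\phi|^2+\phi^2\big)\le\big(CL^{-b}+o(1)\big)E.
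\end{equation}

Fix a unit vector $e$, and set
$$Z=\partial_eV_n,\qquad\Xi=A(\nabla V_n),\qquad W=Z\big(A(\nabla v_n)-\Xi\big)-\phi\,\partial_e\Xi.$$
Using $\partial_e\Xi=DA(\nabla V_n)\nabla Z$ and $\dv\partial_e\Xi=-f'(V_n)Z$, we compute
$$\dv W=\nabla Z\cdot\big(A(\nabla v_n)-\Xi-DA(\nabla V_n)\nabla\phi\big)-Z\big(f(v_n)-f(V_n)-f'(V_n)\phi\big).$$
Hence $|\dv W|\le C(m_n|\nabla\phi|^2+\phi^2)$. Indeed, the first bracket is estimated by Taylor's formula where
$|\nabla\phi|\le\frac12|\nabla V_n|$, and elsewhere it is at most $C|\nabla\phi|^p\le Cm_n|\nabla\phi|^2$.
By \eqref{inner} and \eqref{quad}, uniformly for $r\in[\rho,2\rho]$,
\begin{equation}\label{Wflux}
\int_{\partial B_r}W\cdot\nu=\big(Q\,\partial_eV(0)+O(L^{-b})+o(1)\big)E.
\end{equation}

In the shell $\rho\le|x|\le2\rho$ we have $\phi\to0$ in $C^1$. Since $\dv\Xi=-f(V_n)$, Taylor's formula gives
$$\mathbb T(v_n)e-\mathbb T(V_n)e=W+\big[\partial_e(\phi\Xi)-e\dv(\phi\Xi)\big]+O(|\nabla\phi|^2+\phi^2).$$
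The field $\mathbb T(V_n)e$ is divergence free in $B_{3\rho}$. So is the field in square brackets, whichever way
$\phi\Xi$ is extended inside. Both have zero flux through $\partial B_r$. Averaging over $r\in[\rho,2\rho]$ and using
\eqref{quad} and \eqref{Wflux}, we find
$$F(v_n)\cdot e=\big(Q\,\partial_eV(0)+O(L^{-b})+o(1)\big)E.$$
We compare with \eqref{Fsmall}, and let $n\to\infty$ and then $L\to\infty$. We get $\nabla V(0)=0$, which
contradicts $y\ne0$.
\end{proof}

Let us call a solution \emph{admissible} if $t=0$, or if $\lambda=\infty$ and $u$ is even.

\begin{proposition}\label{apriori}
There is $\eta>0$ with the following property. Any sequence of admissible solutions which are standard
$\eta$-towers, with $\e^{1/k}\to0$, is a sequence of standard $o(1)$-towers, for suitably modified scales.
\end{proposition}

\begin{proof}
Let $\eta\le\eta_1$. By Lemma \ref{balance}, $\max_je_j\to0$. Choose any $j=j_n$. By Lemma \ref{upper},
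a subsequence of $s_j\delta_j^au(\delta_j\,\cdot)$ converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$. The limit $v$
satisfies \eqref{lim} for some $t$, with $C$ independent of $\eta$. It is even if $t>0$, and $|x|^a|v-U|\le\eta$.

If $\eta$ is small enough, every such function $v$ is a bubble $U_{d,y}$ with $|d-1|+|y|\le\frac14$. Otherwise we
could let $\eta\to0$ and, by the $C^{1,\beta}$ estimate, contradict Lemma \ref{rigid}(a). We fix such an $\eta$.

Since $j_n$ was arbitrary, there are $(d_j,y_j)$ with $|d_j-1|+|y_j|\le\frac14$ such that
$$s_j\delta_j^au(\delta_j\,\cdot)-U_{d_j,y_j}\to0\quad\hbox{locally uniformly in }\R^N\setminus\{0\},\hbox{ uniformly in }j.$$
In the necks $|x|^a\cU\le C(\Lambda^{-a}+\Lambda^{a-b})$, and $\Lambda$ is arbitrary. So Lemma \ref{upper} shows that
we have $o(1)$-towers with scales $d_j\delta_j$ and centres $\delta_jy_j$. For even solutions we can take $y_j=0$.
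For $t=0$ we have $\max_j|y_j|\to0$ by Lemma \ref{centre}. Replacing the centres by $0$ then changes the sum of
the bubbles by $o(\cU)=o(|x|^{-a})$.
\end{proof}

\subsection{Solving the radial problem}
For radial solutions of $-\Delta_pu=f(u)$, the variables $s=\log r$, $w=r^au$, $z=r^{N-1-a}\varphi(u')$ give the system
$$\dot w=aw+\varphi^{-1}(z),\qquad\dot z=-az-f(w),$$
with first integral $\cH=awz+\frac1{p'}|z|^{p'}+\frac1q|w|^q$. Where $w>0$, put $Y=zw^{-q/p'}$ and
$m(Y)=\frac1{p'}|Y|^{p'}+\frac1q$. Then
\begin{equation}\label{Y}
\cH=w^{q-\frac1a}\big(aY+w^{\frac1a}m(Y)\big),\qquad-\dot Y=(N-1)Y+q\,w^{\frac1a}m(Y).
\end{equation}

For $h>0$ the equation $\cH=h$ determines $w=w_h(Y)>0$, which is strictly increasing in $h$, and
$\dot Y<0$ along this arc. Thus $\{\cH=h\}$ is a closed $C^1$ curve, symmetric about the origin and free of
equilibria. In particular, the initial value problem with data on it has a unique solution. The zeros of $w$ are
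simple and are equally spaced, at distance
$$\Theta(h)=\int_{-\infty}^{\infty}\frac{dY}{(N-1)Y+q\,w_h(Y)^{1/a}m(Y)}.$$
The function $\Theta$ is continuous and strictly decreasing. As $h\to0$, Dini's theorem shows that $w_h$ decreases
uniformly to $w_0=(a\max\{-Y,0\}/m(Y))^a$. Hence $\Theta(h)\to\infty$.

If $\e^{1/k}$ is small, there is thus exactly one $h$ with $k\Theta(h)=\log(4/\e)$. It gives the only radial solution
$u_*\in W^{1,p}_0(D)$ which has $k$ nodal domains and is positive near $|x|=2$. Moreover $h\to0$ as $\e^{1/k}\to0$.

\begin{lemma}\label{radial}
As $\e^{1/k}\to0$, the functions $u_*$ are standard $o(1)$-towers, and $|u_*|=o((|x|+\e)^{-a})$ uniformly outside $S$.
\end{lemma}

\begin{proof}
The bubble $U$ corresponds to $\cH=0$, that is, to $w=w_0(Y)$ and $Y=Y_*e^s$ with $Y_*<0$. In the $j$-th nodal
interval of $u_*$, counted from the outside, change the sign of $(w,z)$ if necessary, and let $\log\delta_j$ be the
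time at which $Y=Y_*$. By \eqref{Y}, $Y(\log\delta_j+s)\to Y_*e^s$ locally uniformly. In particular, the distances from
$\log\delta_j$ to the ends of the interval tend to infinity.

Now $Y$ is monotone, $w_h\to w_0$ uniformly, and $w_0$ is small outside large compact subsets of $(-\infty,0)$.
Hence $r^a(|u_*|-U_{\delta_j})\to0$ uniformly on the whole nodal interval. There the other bubbles contribute a
geometric series which tends to zero.
\end{proof}

Let $X_{\rm rad}=C([\e/2,2])$, regarded as a space of radial functions. For $u\in X_{\rm rad}$, let $Tu$ solve
$-\Delta_pv=f(u)$, $v\in W_0^{1,p}(D)$.

\begin{lemma}\label{index}
The function $u_*$ is an isolated fixed point of $T$, of index $\pm1$.
\end{lemma}

\begin{proof}
Define the compact map
$$\cV(u,c)(r)=\int_r^2\varphi^{-1}\Big(s^{1-N}\Big(c-\int_s^2\rho^{N-1}f(u(\rho))\,d\rho\Big)\Big)ds.$$
The number $\cV(u,c)(\e/2)$ is strictly increasing in $c$ and vanishes at a single value $c(u)$, and
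$Tu=\cV(u,c(u))$. For $c>0$ the equation $u=\cV(u,c)$ is an initial value problem at $r=2$. It has a unique
solution $u_c$, whose level $h$ is strictly increasing in $c$. Since $\Theta$ is strictly monotone, $c_*=c(u_*)$ is an
isolated zero of $c\mapsto u_c(\e/2)$, at which this function changes sign. So $u_*$ is isolated, and $(u_*,c_*)$
is an isolated zero of
$$\Psi(u,c)=\big(u-\cV(u,c),\ \cV(u,c)(\e/2)\big).$$
We compute its index in two ways, by homotopies which create no new zeros nearby.

First, deform the second component linearly to $c-c(u)$, which has the same sign. Then move $c$ to $c(u)$ in the
first component, and finally move $c(u)$ to $c_*$ in the second. We arrive at $(u-Tu,c-c_*)$.

Secondly, on the zero set of the first component, the second has the sign of $\pm(c-c_*)$. Deform it linearly to this
function, and then move $c$ to $c_*$ in the first component. We arrive at $(u-\cV(u,c_*),\pm(c-c_*))$.

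It remains to see that the unique fixed point of $\cV(\cdot,c_*)$ has index $1$. Replace $f$ by $\sigma f$,
$\sigma\in[0,1]$. The corresponding first integral gives $\frac1{p'}|z|^{p'}\le C+a|w||z|$, whence
$|\dot w|\le C(1+|w|)$. By Gronwall's lemma the fixed points are bounded independently of $\sigma$, and for
$\sigma=0$ the map is constant.
\end{proof}

\subsection{Computing the degree}
We use the standard properties of the degree, see \cite{GD}, and the following classical congruence.

\begin{lemma}\label{parity}
Let $\iota$ be a linear isometric involution of a Banach space, with fixed space $X^e$, and let $\cO$ be bounded,
open and invariant. If $T$ is compact, commutes with $\iota$ and has no fixed point on $\partial\cO$, then
$$\deg(I-T,\cO,0)\equiv\deg\big((I-T)|_{X^e},\cO\cap X^e,0\big)\pmod2.$$
\end{lemma}

\begin{proof}
By approximation and averaging, we may assume that the space is finite dimensional, that $\iota(x,y)=(x,-y)$,
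and that $\Phi=I-T$ is smooth. Consider $\Phi+(c,By)$, with a small vector $c$ and a small matrix $B$.
For almost all $(c,B)$ its zeros are non-degenerate. On $\{y\ne0\}$ this is the parametric Sard theorem.
On $\{y=0\}$ the Jacobian matrix is block diagonal, and we choose first $c$ and then $B$. The zeros with $y\neq0$
come in pairs, and the others are the zeros of the restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\eta$ from Proposition \ref{apriori}. Let $\cO\subset X$ be the open set of standard $\eta$-towers of height $k$
for which the inequalities \eqref{tower} are strict. Its closure consists of standard $\eta$-towers, because the
scales range in a compact set. All the maps $T_{\lambda,t}$ send $\overline\cO$ into a common bounded set, so we may
intersect $\cO$ with a large ball.

By Proposition \ref{apriori}, if $\tau$ is small, no admissible solution lies on $\partial\cO$. Let $X^e$ be the space
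of even functions and $\cO^e=\cO\cap X^e$. Homotopy invariance and Lemma \ref{parity} give, modulo $2$,
$$\deg(I-T_{0,0},\cO,0)=\deg(I-T_{\infty,0},\cO,0)\equiv\deg(I-T_{\infty,0},\cO^e,0)=\deg(I-T_{\infty,1},\cO^e,0).$$

The map $T_{\infty,1}$ takes values in $X_{\rm rad}$ and is compact into this space. By the commutativity property of
the fixed point index, the last degree can be computed in $X_{\rm rad}$. A fixed point of $T_{\infty,1}$ in $\cO$ is
radial, so it is also a fixed point of $T_{\infty,0}$. By Proposition \ref{apriori} and Lemma \ref{balance}(ii), it
solves the untruncated equation, has $k$ nodal domains and is positive in the outermost one. So it equals $u_*$.
Conversely, Lemma \ref{radial} shows that $u_*\in\cO$ and that $T_{\infty,1}=T$ near $u_*$ in $X_{\rm rad}$.
By Lemma \ref{index} the last degree is $\pm1$.

Thus $\deg(I-T_{0,0},\cO,0)$ is odd, and $T_{0,0}$ has a fixed point $u\in\cO$. As $\tau\to0$ these fixed points are
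standard $o(1)$-towers. By Lemma \ref{balance}(ii) they solve \eqref{pb} and have exactly $k$ nodal domains.
The first limit in \eqref{shape} follows from \eqref{tower} in $S$ and from Lemma \ref{upper} outside $S$.
For the second, note that $\int|\nabla u|^p=\int|u|^q$. Each core contributes
$\int_{1/\Lambda<|x|<\Lambda}U^q+o(1)$, and by Lemma \ref{upper} each neck contributes an amount which tends to
zero, uniformly, as $\Lambda\to\infty$.

Finally, put $c_0=a\omega b^{p-1}\alpha^p$. Proposition \ref{neck} with $\lambda=0$ and $y=0$ gives
$$\frac P{e_0}\to c_0r_\Omega^{-b},\qquad\frac P{e_j}\to c_0\quad(0<j<k),\qquad\frac P{e_k}\to c_0r_K^{N-p}.$$
This is uniform in $j$, since the proposition allows any sequence of indices. In other words, \eqref{rates} holds
with $\tilde\tau=(P/c_0)^{1/a}$ in place of $\tau$. Multiplying these $k+1$ relations we get
$\tau^k=\tilde\tau^k(1+o(1))^{k+1}$, so that $\tilde\tau=\tau(1+o(1))$.
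\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\rho_n\ge\e_n$ be any sequence and let $v_n=\rho_n^au(\rho_n\,\cdot)$. Up to a subsequence, $v_n$ converges in
$L^q(B_4\setminus B_{1/4})$ to the uniform limit of the rescaled sum of bubbles, which is either $0$ or a single
bubble with a sign. We have $-\Delta_p|v_n|\le|v_n|^{q-p}|v_n|^{p-1}$ in $\R^N$, and the potentials $|v_n|^{q-p}$
have uniformly small $L^{N/p}$ norm on small balls in this shell. One step of Moser's iteration bounds $v_n$ in
$L^m_{\rm loc}$ for some $m>q$. Serrin's local estimate \cite{S} then gives
$$\sup_{B_2\setminus B_{1/2}}|v_n|\le C\|v_n\|_{L^q(B_4\setminus B_{1/4})}.$$
So the convergence is uniform near $\partial B_1$ if the limit is $0$. If the limit is a bubble, then
$\rho_n\asymp\delta_j$ for some $j$, and the same conclusion follows from the $C^{1,\beta}$ estimate.
The same argument in $B_4$, with $\rho_n=\e_n$, gives $\e^a\sup_{B_\e}|u|\to0$.

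Hence the truncation is eventually inactive, and the functions $u$ are fixed points of $T_{0,0}$ and $o(1)$-towers,
for a suitable $M$. Lemma \ref{balance} gives the signs and the nodal domains, Lemma \ref{centre} gives
$\xi_j=o(\delta_j)$, and \eqref{rates} follows as at the end of the previous proof.
\end{proof}

\end{document}
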